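\documentclass[10pt, a4paper, oneside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HHb}{\overline{\mathbb{H}}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\de}{{\rm d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\SL}{{\mathrm{SL}(2,\R)}}
\newcommand{\SO}{{\mathrm{SO}(2,\R)}}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boQ}{\mathcal{Q}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boW}{\mathcal{W}}
\newcommand{\Lie}{\mathfrak{g}}
\newcommand{\smat}[4]{\left( \begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\genus}{genus}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
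\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Small eigenvalues in moduli space: a short proof]
{A short proof that the Laplacian in moduli space has no essential spectrum below $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Avila and Gou\"ezel proved that the foliated Laplacian of an algebraic
$\SL$-invariant probability measure on a moduli space of quadratic
differentials has no essential spectrum below $1/4$. We give a short proof
of their theorem, which takes place in $L^2$. A sequence of functions tending
weakly to zero either oscillates or leaves compact sets. We follow its
frequencies in the first case, and the short curves of the surfaces in the
second. In both cases, the same Schur test bounds its correlations by
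Harish-Chandra's function. The proof uses neither anisotropic Banach spaces
nor recurrence estimates.
\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface of finite area, the spectrum of the Laplacian is
discrete below $1/4$. Every probability preserving action of $\SL$ has a
Laplacian too, acting on the $\SO$-invariant functions, and its spectrum in
$(0,1/4)$ records the complementary series contained in $L^2$. This operator
only differentiates along orbits, and there is no general reason for that part
of its spectrum to be discrete. Discreteness can fail even for homogeneous
actions~\cite{KS}.

Moduli spaces of quadratic differentials carry an action of $\SL$ whose
diagonal part is the Teichm\"uller flow. By the theorem of Eskin and
Mirzakhani~\cite{EMir}, its ergodic invariant probability measures are
\emph{algebraic} (or affine): in period coordinates, they come from Lebesgue
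measure on linear subspaces. The purpose of this paper is to give a simple
proof of the following result.

\begin{mainthm}[Avila--Gou\"ezel~\cite{AG}]
Consider an algebraic $\SL$-invariant probability measure on a moduli space of
quadratic differentials, and let $\delta>0$. The part of the spectrum of its
Laplacian which lies in $[0,1/4-\delta]$ is a finite set of eigenvalues, each
with a finite-dimensional eigenspace.
\end{mainthm}

A spectral gap had been obtained earlier for Masur--Veech measures, through a
symbolic coding~\cite{AGY,AR}. As far as we know, the argument of~\cite{AG}
has remained the only proof of the Main Theorem; see~\cite{JS} for a recent use
of it. That argument constructs anisotropic Banach spaces of distributions of
high order, with bounds that are uniform at infinity, and relies on the
recurrence estimates of Eskin--Masur~\cite{EMas} and Athreya~\cite{Ath}. It
shows that the resolvent of the flow is quasi-compact on these spaces, and
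returns to $L^2$ by comparing two meromorphic extensions of Laplace transforms.

None of these steps appears below, and no result of~\cite{AG} is used. We prove
a single inequality in $L^2$, for a fixed time of the flow
(Theorem~\ref{thm_correlations}). The facts we quote are classical: the formula
for spherical functions, the calculus of pseudodifferential operators of order
zero modulo compact operators, Brouwer's fixed point theorem, and basic
properties of the hyperbolic and flat lengths of curves. Each is stated where
it is used.

\medskip

Several ingredients have a history. The Schur test is a form of Herz's
majorization principle~\cite{Herz,CHH}. The model for its use on frequencies is
the fact that a representation of $\SL\ltimes\R^2$ without $\R^2$-invariant
vectors is tempered on $\SL$, see~\cite{HT}. Defect measures are due to
Tartar~\cite{Tar} and G\'erard~\cite{Ger}. The closest work in method is that of
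DeWitt and Dolgopyat~\cite{DD}, who use pseudodifferential operators to deduce
an essential spectral gap for random diffeomorphisms of closed manifolds from
expansion on the cotangent bundle. Our only source of hyperbolicity is an
inequality of Forni~\cite{For}, whose short proof is included. The fixed point
argument of Lemma~\ref{lem_center} is the one used for monotone variational
inequalities~\cite{Min,HS}; Danciger, Gu\'eritaud and Kassel~\cite{DGK} build
equivariant maps in a similar way from contracting vector fields on the
hyperbolic plane. Averaging inverse flat lengths over circles is the idea
of~\cite{EMas}, and our partition of unity is the IMS localization of
Schr\"odinger operators~\cite{CFKS}. What seems to be new is the equivariant map
of Proposition~\ref{prop_map}, which yields the exact threshold $1/4$, and the
way these tools are put together.

\medskip

Like the original proof, ours does not bound the number of eigenvalues, and
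does not exclude that they accumulate at $1/4$. It does not recover the
additional results of~\cite{AG} on the action of the flow on distributions.

\section{Statements of results}

Let $S$ be a closed oriented surface of genus at least $1$, and let
$\Sigma\subset S$ be finite and nonempty. Choose integers $\kappa_\sigma\geq 0$,
for $\sigma\in\Sigma$, with sum $2\genus(S)-2$. Let $\Teich$ be the space of
translation structures on $S$, up to isotopy relative to $\Sigma$, whose
holomorphic one-form vanishes to order $\kappa_\sigma$ at each $\sigma$. Let
$\Teich_1$ be the area one locus. The period map
  \begin{equation*}
  \Phi:\Teich\to H^1(S,\Sigma;\R)\otimes\R^2
  \end{equation*}
is a local diffeomorphism. It intertwines the action of $G=\SL$ on $\Teich$
with the linear action on the factor $\R^2$.

We fix a torsion-free subgroup $\Gamma$ of finite index in the mapping class
group, fixing $\Sigma$ pointwise. One may for instance take the classes that
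fix $\Sigma$ pointwise and act trivially on $H_1(S;\Z/3\Z)$. Then
$\boH=\Teich_1/\Gamma$ is a manifold.

\begin{definition}
\label{def_linear}
A \emph{linear manifold} is a smooth manifold $X$ with a smooth action of $G$
and a proper equivariant immersion $\iota:X\to\boH$, such that the map
$(r,x)\mapsto r\iota(x)$ locally identifies $\R_+^*\times X$ with an open subset
of a real linear subspace in period coordinates. A measure on $X$ is
\emph{admissible} if it is $G$-invariant and has a smooth positive density.
\end{definition}

Let $K=\SO$, and let $\mu$ be admissible. Denote by $\Delta\geq 0$ the Laplacian
along the orbits, for the metric of curvature $-1$ on $K\backslash G$. This is
the self-adjoint operator that the Casimir operator induces on the space of
$K$-invariant functions in $L^2(X,\mu)$.

\begin{thm}
\label{thm_main}
Let $\mu$ be an admissible measure on a linear manifold. For all $\delta>0$,
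the spectral subspace of $\Delta$ associated with $[0,1/4-\delta]$ has finite
dimension.
\end{thm}

\begin{rmk}
\label{rmk_algebraic}
This contains the Main Theorem for strata of Abelian differentials. The support
of an algebraic measure $\mu_0$ is a closed, or more generally properly
immersed, linear suborbifold of a stratum, see~\cite[Definition~1.1]{EMM}. Lift
it to the finite cover $\boH$, and let $X$ be the set of pairs formed by a
point of the lift and a local branch through this point. Then $X$ is a linear
manifold, and $\mu_0$ is the image of an admissible probability measure $\mu$ on
$X$. Pulling back functions embeds $L^2(\mu_0)$ isometrically and equivariantly
in $L^2(X,\mu)$, so the spectral subspaces for $\mu_0$ embed in those for $\mu$.
\end{rmk}

\smallskip

\emph{Quadratic differentials.}
As in~\cite{AG}, this case is handled by the usual double cover. Let $\boQ$ be a
stratum of area one quadratic differentials. Each $q\in\boQ$ has a square root
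$\omega$, defined on the surface itself or on its orientation double cover. Mark
all the points lying over the zeros and the punctures, and rescale to area one.
The triples formed by $q$, $\omega$ and a marking modulo $\Gamma$ make up a
manifold $\boQ'$, which is a finite cover of the orbifold $\boQ$. The natural
map $\boQ'\to\boH$ is an equivariant immersion, linear in period coordinates.
It is proper: it multiplies the length of the shortest saddle connection by a
fixed constant, and a subset of a stratum is relatively compact exactly when
this length is bounded below on it. Remark~\ref{rmk_algebraic} therefore
applies, with the support lifted to $\boQ'$. Thus Theorem~\ref{thm_main}
implies the Main Theorem.

\smallskip

\emph{Notations.}
We write $g_t=\smat{e^t}{0}{0}{e^{-t}}$ and
$k_\theta=\smat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}$. The Haar
probability measure of $K$ is $\de k$, the Lie algebra of $G$ is $\Lie$, and
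$|\cdot|$ is the Euclidean norm. A linear manifold $X$ and an admissible measure
$\mu$ are fixed from now on. The cosphere bundle is
$S^*X=(T^*X\setminus 0)/\R_+^*$. The group $G$ acts on $T^*X$ and on $S^*X$ by
$g(x,\xi)=(gx,\xi\circ(D_xg)^{-1})$.

\smallskip

\emph{Sketch of the proof.}
If the theorem fails, there is an orthonormal sequence of $K$-invariant
functions whose correlations at time $t$ are all at least $e^{-(1-\epsilon)t}$.
We show that, in the limit, they are at most $(1+2t)e^{-t}$.

Such a bound holds, by the Cauchy--Schwarz inequality, on any space whose points
come equivariantly with a point of the closed hyperbolic disc, or with a finite
family of vectors of $\R^2$. There is no such structure on $X$ in general, but
there is one on two spaces above $X$. In a compact part of $X$, the sequence has
to oscillate, so its mass lives in the limit on $S^*X$. Along a geodesic, one
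component of a covector is expanded and the other one is contracted. This tells
on which side of the geodesic's current point the covector prefers to be, and
these preferences single out one point of the closed disc. Close to infinity,
the surface has short curves, in bounded number. We share the mass among them,
and the saddle connections along each curve provide the vectors.

\medskip

Section~\ref{sec_general} reduces Theorem~\ref{thm_main} to the bound on
correlations, and contains the Schur test. The map from $S^*X$ to the disc is
built in Section~\ref{sec_map}, and applied to compactly supported sequences in
Section~\ref{sec_defect}. Short curves are treated in
Section~\ref{sec_curves}, and the two estimates are combined in
Section~\ref{sec_end}.

\section{The general part of the proof}
\label{sec_general}

\subsection{Background on spherical functions}

Let $f\in L^2(X,\mu)$ be $K$-invariant, and let $\tau_f$ be its spectral measure
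for $\Delta$. Then
  \begin{equation}
  \label{eq_spherical}
  \langle f\circ g,f\rangle=\int\varphi_\lambda(g)\dd\tau_f(\lambda),
  \qquad\text{where}\quad
  \varphi_{(1-s^2)/4}(g)=\int_K|gkv|^{s-1}\dd k
  \end{equation}
and $v$ is any unit vector of $\R^2$. This is the spherical expansion, valid in
every unitary representation of $G$, together with Harish-Chandra's integral
formula; see~\cite[Chapter~IV]{Hel}. We write
  \begin{equation*}
  \Xi(g)=\varphi_{1/4}(g)=\int_K|gkv|^{-1}\dd k.
  \end{equation*}
This function is bi-invariant under $K$, hence $\Xi(g^{-1})=\Xi(g)$.

Let $t\geq 0$. Since $|g_tkv|\leq e^t$, we have
  \begin{equation}
  \label{eq_lower}
  \varphi_{(1-s^2)/4}(g_t)\geq e^{-(1-s)t}\qquad\text{for } s\in[0,1].
  \end{equation}
For $v=(0,1)$ and $\theta=\pi y/2$ with $y\in[0,1]$, we have
$|g_tk_\theta v|\geq\max(e^{-t},e^ty)$. Therefore,
  \begin{equation}
  \label{eq_upper}
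  \Xi(g_t)\leq\int_0^1\min(e^t,e^{-t}/y)\dd y=(1+2t)e^{-t}.
  \end{equation}

\subsection{Main estimate}

\begin{thm}
\label{thm_correlations}
Let $(f_n)$ be a sequence of $K$-invariant functions of norm $1$ in
$L^2(X,\mu)$, tending weakly to $0$. For every $t\geq 0$,
  \begin{equation*}
  \limsup_{n\to\infty}|\langle f_n\circ g_t,f_n\rangle|\leq\Xi(g_t).
  \end{equation*}
\end{thm}

The proof is completed in Section~\ref{sec_end}. We first deduce
Theorem~\ref{thm_main} from it.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume $\delta\leq 1/4$. If the spectral subspace has infinite dimension,
it contains an orthonormal sequence $(f_n)$, which tends weakly to $0$. The
points of $[0,1/4-\delta]$ are the $(1-s^2)/4$ with $s\in[2\sqrt\delta,1]$. By
\eqref{eq_spherical} and \eqref{eq_lower},
$\langle f_n\circ g_t,f_n\rangle\geq e^{-(1-2\sqrt\delta)t}$ for all $n$.
Theorem~\ref{thm_correlations} and \eqref{eq_upper} give
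$e^{2\sqrt\delta\,t}\leq 1+2t$, which is false for large $t$.
\end{proof}

\subsection{Weights and the Schur test}

Let $Z$ be a space with a Borel action of $G$. A \emph{weight} on $Z$ is a Borel
function $m:G\times Z\to(0,\infty)$ such that, for all $g$ and $z$,
  \begin{equation*}
  m(g^{-1},gz)=\frac{1}{m(g,z)}
  \qquad\text{and}\qquad
  \int_K m(g,kz)\dd k\leq\Xi(g).
  \end{equation*}
Weights pull back to weights under equivariant Borel maps.

\begin{lem}
\label{lem_schur}
Assume that $Z$ carries a weight. Let $g\in G$, let $\nu$ be a finite
$K$-invariant measure on $Z$, and let $\rho$ be a complex measure with
$|\rho(B)|^2\leq\nu(B)\nu(gB)$ for every Borel set $B$. Then
$|\rho(Z)|\leq\Xi(g)\nu(Z)$.
\end{lem}
\begin{proof}
Fix $r>1$, and partition $Z$ into the sets
$B_i=\{z: r^i\leq m(g,z)<r^{i+1}\}$, for $i\in\Z$. On $gB_i$, we have
$r^{-i}\leq r\,m(g^{-1},\cdot)$. By the Cauchy--Schwarz inequality,
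  \begin{equation*}
  |\rho(Z)|^2
  \leq\sum_i r^i\nu(B_i)\cdot\sum_i r^{-i}\nu(gB_i)
  \leq r\int m(g,z)\dd\nu(z)\int m(g^{-1},z)\dd\nu(z).
  \end{equation*}
As $\nu$ is $K$-invariant, each integral is at most $\Xi(g)\nu(Z)$. Let $r$ tend
to $1$.
\end{proof}

Our two weights come from the following observation.

\begin{lem}
\label{lem_jensen}
Let $v_1,\dots,v_J$ be nonzero vectors of $\R^2$, let $q\geq 1$, and set
$L(g)=(\sum_j|gv_j|^q)^{1/q}$. Then $\int_K L(I)/L(gk)\dd k\leq\Xi(g)$.
\end{lem}
\begin{proof}
Write $u_j=v_j/|v_j|$ and $c_j=|v_j|^q/L(I)^q$, so that $\sum c_j=1$. By
convexity of $y\mapsto y^{-1/q}$,
  \begin{equation*}
  \frac{L(I)}{L(gk)}=\Bigl(\sum_j c_j|gku_j|^q\Bigr)^{-1/q}
  \leq\sum_j c_j|gku_j|^{-1}.
  \end{equation*}
The right hand side has integral $\Xi(g)$ over $K$.
\end{proof}

Let $\HHb$ be the set of nonnegative symmetric $2\times 2$ matrices of trace
$1$, with the action $g\cdot P=gPg^T/\tr(gPg^T)$. Writing
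$P=\frac12\smat{1+p_1}{p_2}{p_2}{1-p_1}$ identifies it with the closed unit disc
of $\R^2$. Its interior $\HH$ is the Klein model of the hyperbolic plane, in
which the geodesics are the chords. The function
  \begin{equation}
  \label{eq_weight_disc}
  m(g,P)=\tr(gPg^T)^{-1/2}
  \end{equation}
is a weight on $\HHb$. Indeed, the first condition is immediate. For the second
one, write $P=\sum v_jv_j^T$ and apply Lemma~\ref{lem_jensen} with $q=2$.

\section{An equivariant map on the cosphere bundle}
\label{sec_map}

\begin{prop}
\label{prop_map}
There is a $G$-equivariant Borel map $S^*X\to\HHb$. In particular, $S^*X$
carries a weight.
\end{prop}

The proof uses two lemmas, on the hyperbolic plane and on the Hodge norm.

\subsection{The center of a monotone one-form}

\begin{lem}
\label{lem_center}
Let $Z$ be a metrizable space with a continuous action of $G$. Let $b:Z\to\R$ be
a continuous function such that, for every $z$,
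\begin{enumerate}
\item $\theta\mapsto b(k_\theta z)$ is a linear combination of $\cos2\theta$ and
$\sin2\theta$;
\item $t\mapsto b(g_tz)$ is strictly increasing.
\end{enumerate}
Then there is a continuous equivariant map $Z\to\HHb$. The image of $z$ only
depends on the function $g\mapsto b(gz)$, up to a positive constant factor.
\end{lem}
\begin{proof}
Let $o$ be the origin of the disc. The curves $\gamma_g(t)=(g_tg)^{-1}\cdot o$,
for $g\in G$, are the geodesics of $\HH$ with speed $2$, and $\gamma_g$
determines $g$ up to sign. Replacing $g$ by $k_\theta g$ keeps $\gamma_g(0)$ and
turns $\gamma_g'(0)$ by an angle $2\theta$. By~(1), the formula
$\beta^z(\gamma_g'(0))=b(gz)$ therefore defines a one-form $\beta^z$ on $\HH$.
Its value $\beta^z_y$ at $y\in\HH$ is continuous in $(z,y)$, and
$\beta^{hz}=h_*\beta^z$ for $h\in G$. By~(2),
  \begin{equation}
  \label{eq_monotone}
  t\mapsto\beta^z(\gamma_g'(t))=b(g_tgz)\quad\text{is strictly increasing.}
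  \end{equation}
We say that $p\in\HHb$ is a \emph{center} of $z$ if
  \begin{equation}
  \label{eq_center}
  \beta^z_y(y-p)\geq 0\quad\text{for all }y\in\HH.
  \end{equation}
This means that $\beta^z$ is nonnegative along the geodesics issued from $p$.
Hence, if $p$ is a center of $z$, then $h\cdot p$ is a center of $hz$.

\emph{Existence.} For $r<1$, let $D_r$ be the closed Euclidean disc of radius
$r$ about $o$, and let $\Pi_r:\R^2\to D_r$ be the nearest point projection.
Regard $\beta^z_y$ as a vector of $\R^2$. By Brouwer's theorem, the map
$y\mapsto\Pi_r(y-\beta^z_y)$ has a fixed point $p_r\in D_r$. By the
characterization of the projection on a convex set,
$\beta^z_{p_r}(y-p_r)\geq 0$ for all $y\in D_r$. Applying \eqref{eq_monotone} to
the geodesic from $p_r$ to $y$, we get $\beta^z_y(y-p_r)\geq 0$. Any limit point
of $p_r$, as $r\to 1$, is thus a center.

\emph{Uniqueness.} Suppose that $p\neq p'$ are two centers. The open segment
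between them lies in $\HH$. At each of its points $y$, the vectors $y-p$ and
$y-p'$ have opposite directions. By \eqref{eq_center}, $\beta^z$ vanishes along
this segment, which contradicts \eqref{eq_monotone}.

We send $z$ to its center. This map has a closed graph by \eqref{eq_center}, and
$\HHb$ is compact, so it is continuous. Multiplying $\beta^z$ by a positive
constant does not change the center.
\end{proof}

\subsection{The Hodge norm}

Let $x\in\Teich_1$, with flat coordinates $(u_1,u_2)$. The Hodge norm of
$c\in H^1(S;\R)$ is given by
  \begin{equation*}
  \norm{c}_x^2=\min\int_S(a_1^2+a_2^2)\dd u_1\dd u_2,
  \end{equation*}
where the minimum is over the closed forms $a_1\de u_1+a_2\de u_2$ on
$S\setminus\Sigma$ that have the same periods as $c$. It is attained by the
harmonic form, for which $a_1-ia_2$ is holomorphic on $S\setminus\Sigma$. This
norm is Euclidean. It depends only on the underlying Riemann surface, and does so
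continuously. The next lemma is a form of~\cite[Lemma~2.1$'$]{For}.

\begin{lem}
\label{lem_hodge}
If $c$ is not a linear combination of $[\de u_1]$ and $[\de u_2]$, then
$\norm{c}_{g_tx}<e^{|t|}\norm{c}_x$ for all $t\neq 0$.
\end{lem}
\begin{proof}
The flat coordinates of $g_tx$ are $(e^tu_1,e^{-t}u_2)$. Using the harmonic form
of $x$ as a competitor on $g_tx$, we obtain
  \begin{equation*}
  \norm{c}_{g_tx}^2\leq\int_S(e^{-2t}a_1^2+e^{2t}a_2^2)\dd u_1\dd u_2
  \leq e^{2|t|}\norm{c}_x^2.
  \end{equation*}
Equality in the last step forces $a_1$ or $a_2$ to vanish identically. The
holomorphic function $a_1-ia_2$ is then constant, contrary to the assumption on
$c$.
\end{proof}

\subsection{Construction of the map}

\begin{proof}[Proof of Proposition~\ref{prop_map}]
\emph{First step: the tangent space of $X$.}
Near $x\in X$, the cone over $X$ is an open piece of a linear subspace of
$H^1(S,\Sigma;\R)\otimes\R^2$. This subspace is stable under $\Lie$ and under
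scalars, hence under all $2\times 2$ matrices. It is therefore of the form
$V\otimes\R^2$, for a subspace $V$ of $H^1(S,\Sigma;\R)$.

Let $\pr:H^1(S,\Sigma;\R)\to H^1(S;\R)$ be the projection, and let
$[\cdot,\cdot]$ be the pullback of the intersection form. Write
$\Phi(x)=(\phi_1,\phi_2)$. The area of $x$ is $[\phi_1,\phi_2]=1$. Set
  \begin{equation*}
  V_0=\{v\in V:[v,\phi_1]=[v,\phi_2]=0\},\qquad V_1=V\cap\ker\pr\subset V_0.
  \end{equation*}
Then $V=\R\phi_1\oplus\R\phi_2\oplus V_0$. The differential of the area vanishes
on $V_0\otimes\R^2$, and it is equal to $\tr Y$ on $Y\Phi(x)$, for any
$2\times 2$ matrix $Y$. Hence,
  \begin{equation}
  \label{eq_tangent}
  T_xX=\Lie\,\Phi(x)\oplus(V_0\otimes\R^2).
  \end{equation}
The spaces $V_0$ and $V_1$ form continuous bundles over $X$, and they are
constant along $G$-orbits in period coordinates. The differential of $g$ sends
$Y\Phi(x)$ to $(gYg^{-1})\Phi(gx)$, and acts on $V_0\otimes\R^2$ through the
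factor $\R^2$.

We partition $T^*X\setminus 0$ into three sets. Let $Z_0$ be the set of
covectors that do not vanish on $\Lie\,\Phi(x)$. Among the other ones, let $Z_1$
be the set of those that do not vanish on $V_1\otimes\R^2$, and let $Z_2$ be the
rest. These sets are Borel, and invariant under $G$ and $\R_+^*$. It suffices to
define on each of them a continuous $G$-equivariant map to $\HHb$ which is
invariant under $\R_+^*$.

\smallskip

\emph{Second step: the map on $Z_0$.}
Define $M\in\Lie\setminus\{0\}$ by $\xi(Y\Phi(x))=\tr(MY)$ for $Y\in\Lie$. The
action of $g$ replaces $M$ by $gMg^{-1}$. Exactly one eigenvalue of $M$ belongs
to $[0,\infty)\cup i(0,\infty)$, and it depends continuously on $M$. Its
eigenspace in $\C^2$ is a line, since $M$ is not scalar. If $v$ is a unit vector
on this line, we send $(x,\xi)$ to $\operatorname{Re}(v\bar v^T)\in\HHb$. This
map has the required properties.

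\smallskip

\emph{Third step: the map on $Z_1$ and on $Z_2$.}
On $Z_1$, let $W=V_1$. We give it the restriction of a fixed Euclidean norm on
$\ker\pr\simeq\R^\Sigma/\R$, a space on which $\Gamma$ acts trivially. On $Z_2$,
let $W=V_0/V_1\simeq\pr(V_0)$, with the Hodge norm. In both cases, the norm is
continuous in $x$ and $K$-invariant, and $\norm{c}_{g_tx}<e^{|t|}\norm{c}_x$ for
all $c\in W\setminus\{0\}$ and $t\neq 0$. This is obvious in the first case. In
the second one, it follows from Lemma~\ref{lem_hodge}, because $\pr(V_0)$ meets
the plane spanned by $\pr\phi_1$ and $\pr\phi_2$ only at $0$. Since $W$ has
finite dimension, the dual norms satisfy
  \begin{equation}
  \label{eq_dual}
  \norm{\eta}_x<e^{|t|}\norm{\eta}_{g_tx}
  \qquad\text{for all }x\in X,\ \eta\in W^*\setminus\{0\},\ t\neq 0.
  \end{equation}

By \eqref{eq_tangent}, $\xi$ induces a nonzero linear form on $W\otimes\R^2$,
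that is, a pair $(\xi_1,\xi_2)\neq(0,0)$ of elements of $W^*$. An element $g$
acts on this pair by the matrix $(g^T)^{-1}$. Define
  \begin{equation*}
  b(x,\xi)=\norm{\xi_2}_x^2-\norm{\xi_1}_x^2.
  \end{equation*}
Then
  \begin{align*}
  b(k_\theta(x,\xi))&=b(x,\xi)\cos2\theta
    -2\langle\xi_1,\xi_2\rangle_x\sin2\theta,\\
  b(g_t(x,\xi))&=e^{2t}\norm{\xi_2}_{g_tx}^2-e^{-2t}\norm{\xi_1}_{g_tx}^2.
  \end{align*}
Apply \eqref{eq_dual} at all the points of the orbit of $x$. It shows that, for
$\eta\neq 0$, the function $e^t\norm{\eta}_{g_tx}$ is strictly increasing and
the function $e^{-t}\norm{\eta}_{g_tx}$ is strictly decreasing. Hence
$b(g_t(x,\xi))$ is strictly increasing, and Lemma~\ref{lem_center} gives a
continuous equivariant map. It is invariant under $\R_+^*$, since
$b(x,r\xi)=r^2b(x,\xi)$.

The weight on $S^*X$ is the pullback of \eqref{eq_weight_disc}.
\end{proof}

\section{Defect measures}
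\label{sec_defect}

\begin{prop}
\label{prop_compact}
Let $(f_n)$ be a sequence of $K$-invariant functions in $L^2(X,\mu)$ that vanish
outside a fixed compact set. Assume that $f_n$ tends weakly to $0$ and that
$\norm{f_n}\to c$. Then, for every $g\in G$,
  \begin{equation*}
  \limsup_{n\to\infty}|\langle f_n\circ g,f_n\rangle|\leq\Xi(g)\,c^2.
  \end{equation*}
\end{prop}

We use the following facts, which hold on any manifold with a smooth positive
density~\cite[\S18.1]{Hor}. The classical pseudodifferential operators of order
$0$ with compactly supported kernel form a $*$-algebra $\Psi$ of bounded
operators on $L^2(X,\mu)$.
\begin{enumerate}
\item The principal symbol is a surjective $*$-homomorphism
$\symb:\Psi\to C_c^\infty(S^*X)$. Operators with zero symbol are compact.
\item Multiplication by $\chi\in C_c^\infty(X)$ belongs to $\Psi$, and has
symbol $\chi$.
\item If $Uf=f\circ g$ for a diffeomorphism $g$, and $A\in\Psi$, then
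$U^{-1}AU$ belongs to $\Psi$ and has symbol $\symb(A)\circ g^{-1}$.
\end{enumerate}

\begin{proof}
We recall the construction of defect measures~\cite{Tar,Ger}. Fix a nonprincipal
ultrafilter on the integers. All limits in $n$ below are taken along it; as it
is arbitrary, it suffices to bound such limits. Let $\boW$ be the vector space
of sequences $f=(f_n)$ in $L^2(X,\mu)$ that tend weakly to $0$ and vanish
outside a compact set independent of $n$. For $f,f'\in\boW$ and
$a\in C_c^\infty(S^*X)$, set
  \begin{equation*}
  \nu_{f,f'}(a)=\lim\langle Af_n,f'_n\rangle,\qquad\text{where }\symb(A)=a.
  \end{equation*}
This does not depend on $A$, since a compact operator sends $(f_n)$ to a
sequence tending to $0$ in norm.

Let $a\geq 0$, and let $\chi\in C_c^\infty(X)$ be real and equal to $1$ on the
projection of the support of $a$. If $A_\epsilon$ has symbol
$\chi\sqrt{a+\epsilon}$, then
$\nu_{f,f}(a+\epsilon\chi^2)=\lim\norm{A_\epsilon f_n}^2\geq 0$. Letting
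$\epsilon$ tend to $0$, we see that $\nu_{f,f}$ is a positive functional, hence
a Radon measure on $S^*X$. By~(2), applied to cutoff functions increasing to
$1$, its total mass is $\lim\norm{f_n}^2$. By polarization, $\nu_{f,f'}$ is a
complex measure of total mass $\lim\langle f_n,f'_n\rangle$. For every Borel set
$B$, the map $(f,f')\mapsto\nu_{f,f'}(B)$ is a nonnegative Hermitian form on
$\boW$. Therefore,
  \begin{equation}
  \label{eq_CS}
  |\nu_{f',f}(B)|^2\leq\nu_{f,f}(B)\,\nu_{f',f'}(B).
  \end{equation}

Now let $f$ be the sequence in the statement, let $\nu=\nu_{f,f}$, and let
$f'=(f_n\circ g)$. By~(3), $\nu_{f',f'}(B)=\nu(gB)$. The same identity for the
elements of $K$ shows that $\nu$ is $K$-invariant. By \eqref{eq_CS} and
Proposition~\ref{prop_map}, Lemma~\ref{lem_schur} applies to $\rho=\nu_{f',f}$.
It gives $|\lim\langle f_n\circ g,f_n\rangle|\leq\Xi(g)\,c^2$.
\end{proof}

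\section{Short curves}
\label{sec_curves}

Let $\boC$ be the set of isotopy classes of simple closed curves in
$S\setminus\Sigma$ that bound neither a disc nor a once-punctured disc. For
$x\in\Teich_1$ and $\alpha\in\boC$, let $\ell_\alpha(x)$ be the infimum of the
flat lengths of the curves in $\alpha$. Let $h_\alpha(x)$ be the length of
$\alpha$ for the complete hyperbolic metric on $S\setminus\Sigma$ in the
conformal class of $x$. Both functions are positive, continuous and
$K$-invariant. They have the following classical properties.

\begin{enumerate}
\item[(a)] \emph{For each $x$ and $\alpha$, there are nonzero vectors
$v_1,\dots,v_J$ such that $\ell_\alpha(gx)=\sum_j|gv_j|$ for all $g\in G$.}
Indeed, $\ell_\alpha(x)$ is the length of a geodesic representative made of
saddle connections, and being geodesic means that the angles between consecutive
saddle connections are at least $\pi$, see~\cite[\S2.4]{DLR}. Linear maps
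preserve this condition. The $v_j$ are the holonomies of these saddle
connections.

\item[(b)] \emph{We have $|\log h_\alpha(g_tx)-\log h_\alpha(x)|\leq 2|t|$.}
This is Wolpert's inequality~\cite{Wol}: the annular cover associated with
$\alpha$ has modulus $\pi/h_\alpha$, and the affine map from $x$ to $g_tx$ is
$e^{2|t|}$-quasiconformal.

\item[(c)] \emph{For each $x$, at most $3\genus(S)-3+\#\Sigma$ curves satisfy
$h_\alpha(x)<1$.} Such curves are disjoint by the collar
lemma~\cite[Chapter~4]{Bus}.

\item[(d)] \emph{For $\epsilon>0$, the set of $x\in\boH$ with
$h_\alpha(x)\geq\epsilon$ for all $\alpha$ is compact.} Consider a sequence in
this set. By Mumford's compactness theorem~\cite{Mum,Bers}, after extracting and
acting by $\Gamma$, the Riemann surfaces with their marked points converge.
After a further extraction, the one-forms converge to a one-form of area one.
It vanishes to order at least $\kappa_\sigma$ at each $\sigma$. These orders add
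up to $2\genus(S)-2$, so they are exact and the limit belongs to $\Teich_1$.
\end{enumerate}

Let $\hat X\to X$ be the pullback of the covering
$(\Teich_1\times\boC)/\Gamma\to\boH$. Its points are the pairs $(x,\alpha)$,
where $\alpha$ is a curve on the surface $x$. The action
$g(x,\alpha)=(gx,\alpha)$ preserves the measure $\hat\mu$ obtained from $\mu$
and the counting measure on the fibers.

\begin{prop}
\label{prop_curves}
If $F\in L^2(\hat X,\hat\mu)$ is $K$-invariant, then
$|\langle F\circ g,F\rangle|\leq\Xi(g)\norm{F}^2$ for all $g\in G$.
\end{prop}
\begin{proof}
By~(a) and Lemma~\ref{lem_jensen} with $q=1$, the function
$m(g,(x,\alpha))=\ell_\alpha(x)/\ell_\alpha(gx)$ is a weight on $\hat X$. Apply
Lemma~\ref{lem_schur} to $\nu=|F|^2\hat\mu$ and
$\rho=(F\circ g)\overline F\hat\mu$. Its assumption is the Cauchy--Schwarz
inequality on $B$.
\end{proof}

\section{The bound on correlations}
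\label{sec_end}

It remains to share the mass of a function between a compact set and the short
curves. We use a partition of unity that varies slowly along the flow.

\begin{proof}[Proof of Theorem~\ref{thm_correlations}]
Fix $t\geq 0$ and $R>0$. Define
  \begin{equation*}
  w_\alpha(x)=\max(0,-\log h_\alpha(x)),\qquad
  w_0(x)=\max\bigl(0,R-\max_\alpha w_\alpha(x)\bigr),
  \end{equation*}
and let $w(x)$ be the vector of $\ell^2(\{0\}\sqcup\boC)$ with these
coordinates. One of them is at least $R/2$, so $|w(x)|\geq R/2$. By~(c), at most
$N=3\genus(S)-2+\#\Sigma$ of them are nonzero. By~(b), each of them changes by
at most $2t$ between $x$ and $g_tx$. Hence $|w(g_tx)-w(x)|^2\leq 8Nt^2$. The
unit vectors $\chi(x)=w(x)/|w(x)|$ therefore satisfy
  \begin{equation}
  \label{eq_slow}
  0\leq 1-\langle\chi(g_tx),\chi(x)\rangle
  \leq\frac{|w(g_tx)-w(x)|^2}{2\,|w(g_tx)|\,|w(x)|}
  \leq\frac{16Nt^2}{R^2}.
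  \end{equation}
The coordinate $\chi_0$ defines a $K$-invariant function on $X$. It has compact
support, by~(d) and the properness of $\iota$. The other coordinates define a
$K$-invariant function $(x,\alpha)\mapsto\chi_\alpha(x)$ on $\hat X$.

Set $F_n(x,\alpha)=\chi_\alpha(x)f_n(x)$, so that
$\norm{\chi_0f_n}^2+\norm{F_n}^2=1$. Expanding the scalar product of
$\chi(g_tx)$ and $\chi(x)$ in coordinates, we get
  \begin{multline*}
  \langle f_n\circ g_t,f_n\rangle
  =\langle(\chi_0f_n)\circ g_t,\chi_0f_n\rangle+\langle F_n\circ g_t,F_n\rangle
  \\
  +\int_X\bigl(1-\langle\chi(g_tx),\chi(x)\rangle\bigr)
  f_n(g_tx)\overline{f_n(x)}\dd\mu(x).
  \end{multline*}
Pass to a subsequence along which the modulus of the left hand side tends to its
upper limit, and $\norm{\chi_0f_n}$ tends to some $c$. The sequence
$(\chi_0f_n)$ tends weakly to $0$, so Proposition~\ref{prop_compact} bounds the
first term on the right by $\Xi(g_t)c^2$ in the limit.
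Proposition~\ref{prop_curves} bounds the second one by $\Xi(g_t)(1-c^2)$ in the
limit. The third one is at most $16Nt^2/R^2$, by \eqref{eq_slow}. Thus
  \begin{equation*}
  \limsup_{n\to\infty}|\langle f_n\circ g_t,f_n\rangle|
  \leq\Xi(g_t)+\frac{16Nt^2}{R^2}.
  \end{equation*}
Letting $R$ tend to infinity proves Theorem~\ref{thm_correlations}, and with it
the Main Theorem.
\end{proof}

\begin{thebibliography}{CFKS87}

\bibitem[AG13]{AG}
Artur Avila and S\'ebastien Gou\"ezel, \emph{Small eigenvalues of the Laplacian
for algebraic measures in moduli space, and mixing properties of the
Teichm\"uller flow}, Ann. of Math. (2) \textbf{178} (2013), 385--442.

\bibitem[AGY06]{AGY}
Artur Avila, S\'ebastien Gou\"ezel, and Jean-Christophe Yoccoz,
\emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{104} (2006), 143--211.

\bibitem[AR12]{AR}
Artur Avila and Maria Jo\~ao Resende, \emph{Exponential mixing for the
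Teichm\"uller flow in the space of quadratic differentials}, Comment. Math.
Helv. \textbf{87} (2012), 589--638.

\bibitem[Ath06]{Ath}
Jayadev S. Athreya, \emph{Quantitative recurrence and large deviations for
Teichmuller geodesic flow}, Geom. Dedicata \textbf{119} (2006), 121--140.

\bibitem[Ber72]{Bers}
Lipman Bers, \emph{A remark on Mumford's compactness theorem}, Israel J. Math.
\textbf{12} (1972), 400--407.

\bibitem[Bus92]{Bus}
Peter Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Birkh\"auser, Boston, 1992.

\bibitem[CFKS87]{CFKS}
Hans L. Cycon, Richard G. Froese, Werner Kirsch, and Barry Simon,
\emph{Schr\"odinger operators with application to quantum mechanics and global
geometry}, Springer, Berlin, 1987.

\bibitem[CHH88]{CHH}
Michael Cowling, Uffe Haagerup, and Roger Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

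\bibitem[DD25]{DD}
Jonathan DeWitt and Dmitry Dolgopyat, \emph{Conservative coexpanding on average
diffeomorphisms}, arXiv:2503.06855, 2025.

\bibitem[DGK16]{DGK}
Jeffrey Danciger, Fran\c{c}ois Gu\'eritaud, and Fanny Kassel, \emph{Geometry and
topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec.
Norm. Sup\'er. (4) \textbf{49} (2016), 1--56.

\bibitem[DLR10]{DLR}
Moon Duchin, Christopher J. Leininger, and Kasra Rafi, \emph{Length spectra and
degeneration of flat metrics}, Invent. Math. \textbf{182} (2010), 231--277.

\bibitem[EM01]{EMas}
Alex Eskin and Howard Masur, \emph{Asymptotic formulas on flat surfaces},
Ergodic Theory Dynam. Systems \textbf{21} (2001), 443--478.

\bibitem[EM18]{EMir}
Alex Eskin and Maryam Mirzakhani, \emph{Invariant and stationary measures for
the $\SL$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{127} (2018), 95--324.

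\bibitem[EMM15]{EMM}
Alex Eskin, Maryam Mirzakhani, and Amir Mohammadi, \emph{Isolation,
equidistribution, and orbit closures for the $\SL$ action on moduli space}, Ann.
of Math. (2) \textbf{182} (2015), 673--721.

\bibitem[For02]{For}
Giovanni Forni, \emph{Deviation of ergodic averages for area-preserving flows on
surfaces of higher genus}, Ann. of Math. (2) \textbf{155} (2002), 1--103.

\bibitem[G\'er91]{Ger}
Patrick G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential
Equations \textbf{16} (1991), 1761--1794.

\bibitem[Hel00]{Hel}
Sigurdur Helgason, \emph{Groups and geometric analysis}, American Mathematical
Society, Providence, RI, 2000.

\bibitem[Her70]{Herz}
Carl Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris
S\'er. A-B \textbf{271} (1970), A491--A493.

\bibitem[H\"or85]{Hor}
Lars H\"ormander, \emph{The analysis of linear partial differential operators.
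III}, Springer, Berlin, 1985.

\bibitem[HS66]{HS}
Philip Hartman and Guido Stampacchia, \emph{On some non-linear elliptic
differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

\bibitem[HT92]{HT}
Roger Howe and Eng-Chye Tan, \emph{Non-abelian harmonic analysis}, Springer, New
York, 1992.

\bibitem[JS26]{JS}
Chris Judge and Josh Southerland, \emph{Affine mappings of translation surfaces:
shrinking targets and Diophantine properties}, arXiv:2601.02541, 2026.

\bibitem[KS09]{KS}
Dubi Kelmer and Peter Sarnak, \emph{Strong spectral gaps for compact quotients
of products of $\mathrm{PSL}(2,\R)$}, J. Eur. Math. Soc. \textbf{11} (2009),
283--313.

\bibitem[Min62]{Min}
George J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke
Math. J. \textbf{29} (1962), 341--346.

\bibitem[Mum71]{Mum}
David Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer.
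Math. Soc. \textbf{28} (1971), 289--294.

\bibitem[Tar90]{Tar}
Luc Tartar, \emph{$H$-measures, a new approach for studying homogenisation,
oscillations and concentration effects in partial differential equations}, Proc.
Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem[Wol79]{Wol}
Scott Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces},
Ann. of Math. (2) \textbf{109} (1979), 323--351.

\end{thebibliography}

\end{document}
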